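# A short proof of the classification of viability games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a viability game, two players move through a finite automaton with a storage mechanism, and the existential player loses once an illegal instruction is executed. Sağlam and Zetzsche determined the decidability and complexity of these games for all classes of valence systems over graph monoids, with fixed and with unknown initial credit. We give a simpler proof of their classification. In the central case, pushdowns with group elements on the stack, one greatest fixed point describes the whole winning region and solves both problems. All undecidable cases follow from one reduction from two-counter machines.

## 1 Introduction

Whether games on a class of infinite-state systems are decidable depends on the storage mechanism. It also depends on what happens when a player picks an instruction that the storage cannot execute.

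**Energy games.** Consider counters without zero tests. If decrementing an empty counter is impossible, games are undecidable already for two counters. If it is possible but loses for the existential player, one obtains energy games, whose complexity is known precisely [5, 6, 11].

**Viability games.** Sağlam and Zetzsche [14] extended the second convention to valence systems over graph monoids [17], where a finite graph specifies the storage. They classified the resulting *viability games* over every class of graphs closed under induced subgraphs. Apart from energy games, there is essentially one decidable case: pushdowns whose entries carry elements of a group.

**The known proof.** To our knowledge, the proof in [14] is the only one so far. Most of its work concerns group pushdowns. For fixed credit, it passes to a single stack letter and analyses strategy trees of the universal player. These are recognized by a sequence of tree automata, one for each stack height, and two lemmas are proved by simultaneous induction on that height. For unknown credit, it bounds the height and the entries of a winning credit. It then builds a second game in which the credit is guessed, while a family of finite automata counts to $2^n$. Undecidability is derived from two counter machine simulations, a theorem on pushdown energy games [1], and a further encoding.

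**Contribution.** We reprove the full classification and simplify both parts.

- For group pushdowns, we describe the winning region by the largest finite table that satisfies three local rules. Correctness takes two short lemmas (Lemmas 6.1 and 6.2), and the infinite group is handled by one use of the pigeonhole principle. Fixed credit is then a lookup in the table, and unknown credit is reachability in a finite graph. None of the constructions for group pushdowns listed above is needed.
- For undecidability, one arena covers all forbidden graphs and both problems. Only its labels depend on the graph.

We use no lemma of [14]. Like that paper, we cite the complexity of ordinary energy games, the hardness of classical safety games, the word problem for graph groups, and Minsky's theorem.

**Related work.** Several ideas below are due to [14]: the forbidden graphs, the insight that long group elements cannot be cancelled in time, the challenge gadget with the marker $ba$ and the counter encoding $b,bc$, and the case distinction in Section 8. Summarizing a stack by a set of return states goes back to Walukiewicz [16]. For automata describing winning regions of pushdown games, and fixed points computing them, see [2, 3, 9, 15]. Reading a finite table off the true semantics and computing it by deletion follows the pattern of Pratt's elimination method [13]. Our type B reduction essentially reproves the undecidability theorem of Abdulla et al. [1], and we do not claim its technique as new. Repeated simulation is also a known device for unknown credit, see [8].

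**Outline.** Sections 2 and 3 fix notation, and Section 4 states the classification. Section 5 derives it from three theorems, which are proved in Sections 6, 7 and 8.

## 2 Preliminaries

**Graphs and monoids.** Graphs are finite and undirected, and may have loops. We write $u\sim v$ if $u$ and $v$ are distinct and adjacent. For a graph $\Gamma$ with vertex set $V$, the monoid $\mathbb M_\Gamma$ is generated by the letters $v,\bar v$ for $v\in V$, subject to these relations:

- $v\bar v=1$ for every $v$, and $\bar vv=1$ for looped $v$;
- the letters $u,\bar u$ commute with $v,\bar v$ whenever $u\sim v$.

Words also denote the elements they represent. The word $\bar w$ arises from $w$ by reversing it and toggling all bars, so $w\bar w=1$. For $X\subseteq V$, we write $\mathbb M_X$ for the monoid of the subgraph induced by $X$.

**Valid elements.** An element $x$ is *valid* if $xy=1$ for some $y$. Products of valid elements are valid, and if $xy$ is valid, then so is $x$. If all vertices are looped, then $\mathbb M_\Gamma$ is a group, called a *graph group*, and every element is valid.

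For an unlooped vertex $b$, each element of $\mathbb M_{\{b\}}$ has a unique form $\bar b^ib^j$, and it is valid exactly when $i=0$. Let $\mathrm{net}_v(x)$ be the number of letters $v$ minus the number of letters $\bar v$ in any word for $x$. Erasing all letters but $b,\bar b$ is a homomorphism $\mathbb M_\Gamma\to\mathbb M_{\{b\}}$. Hence, for unlooped $b$,

$$xb\ne1\text{ for all }x,\qquad\text{and}\qquad \mathrm{net}_b(x)\ge0\text{ for all valid }x. \tag{1}$$

**Direct and free products.** The graph $\Gamma_1\times\Gamma_2$ is the disjoint union of $\Gamma_1$ and $\Gamma_2$ together with all edges between them. Its monoid is the direct product, in which validity is componentwise.

The plain disjoint union yields the free product. Each element of a free product has a unique normal form as a product of *syllables*. These are non-identity elements of the factors, with consecutive syllables from different factors.

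**Lemma 2.1.** *An element of a free product of monoids is valid if and only if all its syllables are valid in their factors.*

*Proof.* One direction holds because products of valid elements are valid. For the other, let $(x_1\cdots x_k)(y_1\cdots y_l)=1$ for two normal forms with $k\ge1$. Then $x_k$ and $y_1$ lie in the same factor and $x_ky_1=1$, since otherwise the product has a non-empty normal form. Cancel them and use induction. ∎

**Lemma 2.2.** *Let $\Gamma$ be the disjoint union of $\Gamma_1$ and $\Gamma_2$, and let $b$ be an unlooped vertex of $\Gamma_1$. If the first and last syllables of $z\neq1$ lie in $\mathbb M_{\Gamma_2}$, then $xbz\bar b$ is invalid for every $x$.*

*Proof.* By (1), the last syllable of $xb$ lies in $\mathbb M_{\Gamma_1}$. So the normal form of $xbz\bar b$ ends in the invalid syllable $\bar b$. ∎

**Stack symbols.** Let $a$ be unlooped, and let $c\ne a$ be non-adjacent to $a$. The words $s_i=ac^i$, for $i\in\mathbb N$, act as stack symbols. Indeed, by Lemma 2.2 with $z=c^i\bar c^j$, we have in $\mathbb M_{\{a,c\}}$ that

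$$xs_i\bar s_j\ \text{ equals $x$ if $i=j$, and is invalid otherwise.} \tag{2}$$

## 3 Viability games

**Arenas.** An *arena* over $\Gamma$ has a finite state set $Q=Q_\exists\sqcup Q_\forall$, an initial state $q_{\mathit{init}}$, and finitely many transitions $q\xrightarrow{w}q'$ labelled by words. In a *configuration* $(q,x)\in Q\times\mathbb M_\Gamma$, the owner of $q$ picks such a transition, and the play moves to $(q',xw)$. Player $\exists$ wins if the play is infinite and all its storage elements are valid. States without outgoing transitions, or *dead ends*, belong to $\exists$.

Let $W(x)$ be the set of states $q$ such that $\exists$ has a winning strategy from $(q,x)$. It is empty for invalid $x$.

We say that *enough* transitions from $q$ have a property if at least one does (for $q\in Q_\exists$), or if all do (for $q\in Q_\forall$). A set $C$ of configurations with valid storage is *closed* if, for each $(q,x)\in C$, enough transitions $q\xrightarrow{w}q'$ satisfy $(q',xw)\in C$. As in every safety game, the winning configurations form the largest closed set.

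**Decision problems.** Let $\mathcal G$ be a class of graphs. Both problems receive a graph $\Gamma\in\mathcal G$ and an arena over $\Gamma$.

- $\mathsf{FV}(\mathcal G)$, *fixed initial credit*: given also a word $w$, is $q_{\mathit{init}}\in W(w)$?
- $\mathsf{UV}(\mathcal G)$, *unknown initial credit*: is $q_{\mathit{init}}\in W(x)$ for some $x$?

For upper bounds, we may take $w=\varepsilon$ by placing $w$ on a new initial transition. We may also subdivide transitions until every label has length at most one. Neither step changes the answer, since left factors of valid elements are valid.

**Remark 3.1.** The arenas of [14] have neither parallel transitions nor dead ends. Parallel transitions disappear by subdivision. If $\Gamma$ has an unlooped vertex $b$, then by (1) we can remove a dead end by giving it a loop labelled $\bar b$. So all results below hold under the convention of [14], with one exception. If no graph in $\mathcal G$ has an unlooped vertex and dead ends are forbidden, then every instance is positive. For these classes, the $\mathsf P$-hardness stated here and in [14] needs dead ends.

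## 4 Main results

**Graph classes.** Let $\mathsf{Grp}$ be the class of graphs whose vertices are all looped, and let $\mathsf{VASS}$ be the class of unlooped cliques. Both contain the empty graph. Adding isolated unlooped vertices to the graphs in $\mathsf{Grp}$ gives the class $\mathsf{PD}(\mathsf{Grp})$. Put

$$\mathsf{Dec}=(\mathsf{PD}(\mathsf{Grp})\times\mathsf{Grp})\ \cup\ (\mathsf{VASS}\times\mathsf{Grp}).$$

A graph lies in $\mathsf{VASS}\times\mathsf{Grp}$ exactly when each unlooped vertex is adjacent to all other vertices. Finally, $\mathsf{Vdim}(\mathcal G)$ is the supremum of the sizes of unlooped cliques in graphs of $\mathcal G$.

**The classification.** The following theorems are due to Sağlam and Zetzsche [14]. In both, $\mathcal G$ is non-empty and closed under induced subgraphs.

**Main Theorem 4.1.** *The problem $\mathsf{FV}(\mathcal G)$ is*

- (a) *$\mathsf P$-complete if $\mathcal G\subseteq\mathsf{VASS}\times\mathsf{Grp}$ and $\mathsf{Vdim}(\mathcal G)<\infty$;*
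- (b) *$\mathsf{EXP}$-complete if $\mathcal G\subseteq\mathsf{Dec}$, $\mathcal G\not\subseteq\mathsf{VASS}\times\mathsf{Grp}$ and $\mathsf{Vdim}(\mathcal G)<\infty$;*
- (c) *$\mathsf{2EXP}$-complete if $\mathcal G\subseteq\mathsf{Dec}$ and $\mathsf{Vdim}(\mathcal G)=\infty$;*
- (d) *undecidable otherwise.*

**Main Theorem 4.2.** *The problem $\mathsf{UV}(\mathcal G)$ is*

- (a) *$\mathsf P$-complete if $\mathcal G\subseteq\mathsf{VASS}\times\mathsf{Grp}$ and $\mathsf{Vdim}(\mathcal G)<\infty$;*
- (b) *$\mathsf{coNP}$-complete if $\mathcal G\subseteq\mathsf{VASS}\times\mathsf{Grp}$ and $\mathsf{Vdim}(\mathcal G)=\infty$;*
- (c) *$\mathsf{EXP}$-complete if $\mathcal G\subseteq\mathsf{Dec}$ and $\mathcal G\not\subseteq\mathsf{VASS}\times\mathsf{Grp}$;*
- (d) *undecidable otherwise.*

## 5 Proof overview and key ingredients

**Undecidable cases.** A graph on three vertices $a,b,c$ is *illegal* if $b$ is unlooped, $b\sim c$, $a\not\sim c$, and one of the following holds:

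- *type A:* $a\not\sim b$;
- *type B:* $a\sim b$ and $a$ is unlooped.

Type A comprises the graphs (i) and (ii) of [14], and type B comprises (iii) and (iv). Section 7 proves the following.

**Theorem 5.1.** *Over each illegal graph, $\mathsf{FV}$ and $\mathsf{UV}$ are undecidable.*

**Counter cases.** In a graph from $\mathsf{Dec}$, the direct factor from $\mathsf{Grp}$ never affects validity, so we erase its letters. This factor is easy to find. It consists of the looped neighbours of any unlooped vertex, or of the whole graph if there is no such vertex.

In a $d$-dimensional energy game, transitions add vectors from $\mathbb Z^d$, and $\exists$ must keep the sum of the credit and these vectors in $\mathbb N^d$. We cite the following facts about games with $n$ states and weights of absolute value at most $N$.

- The given credit problem is solvable in time $O(nN)^{2^{O(d\log d)}}$, and the unknown credit problem in time $O(nN)^{O(d^4)}$ [11].
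- If $d$ is part of the input and numbers are in binary, the given credit problem is $\mathsf{2EXP}$-hard [6].
- If $d$ is part of the input, the unknown credit problem is $\mathsf{coNP}$-complete, and hard already for weights in $\{-1,0,1\}$ [5].

**Proposition 5.2.** *Both main theorems hold for $\mathcal G\subseteq\mathsf{VASS}\times\mathsf{Grp}$.*

*Proof.* Over an unlooped clique of size $d$, the valid elements form $\mathbb N^d$. A letter leads to an invalid element exactly when it decrements an empty counter. So the game is an energy game with $N=1$, where one extra counter removes dead ends. This gives the upper bounds.

Arenas with only empty labels are finite safety games, which are $\mathsf P$-hard [10]. If $\mathsf{Vdim}(\mathcal G)=\infty$, then $\mathcal G$ contains all unlooped cliques. Writing vectors in $\{-1,0,1\}^d$ as words then gives $\mathsf{coNP}$-hardness of $\mathsf{UV}(\mathcal G)$.

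For $\mathsf{2EXP}$-hardness of $\mathsf{FV}(\mathcal G)$, we must express binary numbers. Replace each counter $b$ by counters $b_0,\dots,b_k$, where a token on $b_j$ is worth $2^j$. The weights and the credit become short words. After a transition is chosen and before its word is applied, let $\exists$ visit a state with the loops $\bar b_{j+1}b_jb_j$, and then a state with the loops $\bar b_j\bar b_jb_{j+1}$. She cannot stay in either state forever, but she can reach any representation of the current values. So she can pay for the transition exactly when she could in the energy game. ∎

**Pushdown cases.** The next theorem is the heart of the classification. It is proved in Section 6.

**Theorem 5.3.** *Over $\mathsf{PD}(\mathsf{Grp})\times\mathsf{Grp}$, both $\mathsf{FV}$ and $\mathsf{UV}$ are in $\mathsf{EXP}$.*

The matching lower bound comes from classical pushdown games. In these, a rule $(p,i)\to(p',i_1\cdots i_l)$ replaces the top symbol $i$ by $i_1\cdots i_l$, with the top on the right. It is $\mathsf{EXP}$-hard to decide whether $\exists$ can avoid a given set $F$ of states forever, starting in state $p_0$ with stack $0$ [4, 16]. We may assume that the stack never empties and that some rule always applies.

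**Lemma 5.4.** *If $\mathcal G$ is closed under induced subgraphs and $\mathcal G\not\subseteq\mathsf{VASS}\times\mathsf{Grp}$, then $\mathsf{FV}(\mathcal G)$ and $\mathsf{UV}(\mathcal G)$ are $\mathsf{EXP}$-hard.*

*Proof.* The class contains a graph on two non-adjacent vertices $a,c$ with $a$ unlooped. Start with $q_{\mathit{init}}\xrightarrow{s_0}p_0$, and make the states in $F$ dead ends. In every other state $p$ of the pushdown game, $\exists$ names the top symbol by taking a transition $p\xrightarrow{\bar s_i}(p,i)$. By (2), she must be truthful. The state $(p,i)$ belongs to the original owner of $p$, who picks a rule and moves to $p'$ with label $s_{i_1}\cdots s_{i_l}$. From every valid credit, this simulates the pushdown game. ∎

**Completeness of the characterization.** Section 8 shows that no case is missing.

**Theorem 5.5.** *Every graph outside $\mathsf{Dec}$ has an illegal induced subgraph.*

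*Proof of Main Theorems 4.1 and 4.2.* If $\mathcal G\not\subseteq\mathsf{Dec}$, then Theorems 5.5 and 5.1 give undecidability. Otherwise, let $\mathcal G'=\mathcal G\cap(\mathsf{VASS}\times\mathsf{Grp})$, and note that $\mathsf{Vdim}(\mathcal G')=\mathsf{Vdim}(\mathcal G)$. We solve inputs over $\mathcal G'$ by Proposition 5.2 and all other inputs by Theorem 5.3. Since $\mathsf P\subseteq\mathsf{coNP}\subseteq\mathsf{EXP}\subseteq\mathsf{2EXP}$, this gives every claimed upper bound. The lower bounds are Lemma 5.4 and Proposition 5.2 applied to $\mathcal G'$. ∎

## 6 Group pushdowns with fixed and unknown initial credit

We prove Theorem 5.3. After erasing the direct factor, we have $\Gamma\in\mathsf{PD}(\mathsf{Grp})$. Let $U$ be its set of unlooped vertices, and let $G$ be the group of its looped vertices.

**Stacks.** The monoid $\mathbb M_\Gamma$ is the free product of $G$ and the monoids $\mathbb M_{\{u\}}$ for $u\in U$. By Lemma 2.1, its valid elements are the *stacks*

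$$x=g_0u_1g_1\cdots u_rg_r\qquad(r\ge0,\ g_i\in G,\ u_i\in U),$$

and this representation is unique. Moreover, $x\bar u$ is valid exactly when $r\ge1$, $u_r=u$ and $g_r=1$.

Each label is a *push* $u$, a *pop* $\bar u$, or a *group label*, meaning $\varepsilon$ or a letter of a looped vertex. Let $n=|Q|$, and let $\|g\|$ be the length of a shortest word for $g\in G$. We call $g$ *long* if $\|g\|\ge n$. Long elements differ from $1$.

**Tables.** We summarize the stack below the top entry by a *return set* $P\subseteq U\times Q$. Intuitively, it lists the pairs $(u,q)$ for which popping $u$ and entering $q$ is winning.

A *table* $T$ assigns a set $T(P,g)\subseteq Q$ to each return set $P$ and each $g\in G$, such that $T(P,g)=T(P,h)$ whenever $g$ and $h$ are both long. A transition $q\xrightarrow{v}q'$ is *approved at* $(P,g)$ if one of the following holds:

- $v$ is a group label and $q'\in T(P,gv)$;
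- $v=\bar u$ is a pop, $g=1$, and $(u,q')\in P$;
- $v=u$ is a push and $q'\in T(P',1)$ for some $P'\subseteq\{u\}\times T(P,g)$.

The table is *consistent* if, whenever $q\in T(P,g)$, enough transitions from $q$ are approved at $(P,g)$. It *certifies* the configuration $(q,g_0u_1g_1\cdots u_rg_r)$ if there are return sets $P_0,\dots,P_r$ with

$$P_0=\emptyset,\qquad P_i\subseteq\{u_i\}\times T(P_{i-1},g_{i-1})\ \ (1\le i\le r),\qquad q\in T(P_r,g_r). \tag{3}$$

**Lemma 6.1.** *A consistent table certifies only winning configurations.*

*Proof.* We show that the certified configurations form a closed set. Given (3), enough transitions $q\xrightarrow{v}q'$ are approved at $(P_r,g_r)$. Each of them leads to a certified configuration, as follows. For a group label, keep $P_0,\dots,P_r$. For a push, append $P'$.

For a pop $\bar u$, we have $g_r=1$ and $(u,q')\in P_r$. By (3), this forces $r\ge1$, $u_r=u$ and $q'\in T(P_{r-1},g_{r-1})$. So the pop is valid, and we drop $P_r$. ∎

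**Key idea: a chain that stabilizes.** For the converse, we read a table off the sets $W(x)$. The only difficulty is to make it constant on long elements.

**Lemma 6.2.** *Some consistent table certifies all winning configurations.*

*Proof.* Call a stack a *base* if its top entry $g_r$ is $1$. Thus a base is either $1$ or $yu$ for a stack $y$ and some $u\in U$. Put

$$\mathrm{ret}(1)=\emptyset,\qquad \mathrm{ret}(yu)=\{u\}\times W(y).$$

For $j\ge0$, let

$$S_j=\bigcup\{\,W(xh)\mid x\text{ a base},\ h\in G,\ \|h\|\ge j\,\}.$$

Since $Q\supseteq S_0\supseteq S_1\supseteq\cdots$, there is some $k\le n$ with $S_k=S_{k+1}$. Define

$$T(P,g)=S_k\ \cup\ \bigcup\{\,W(xg)\mid x\text{ a base with }\mathrm{ret}(x)=P\,\}.$$

For long $g$ we have $T(P,g)=S_k$, so $T$ is a table. It certifies every winning configuration: in (3), take $P_0=\emptyset$ and $P_i=\mathrm{ret}(g_0u_1\cdots g_{i-1}u_i)$.

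For consistency, let $q\in T(P,g)$. Since $S_k=S_{k+1}$, we have $q\in W(xh)$ for some base $x$ and some $h\in G$ such that

$$\text{(I)}\ \ h=g\text{ and }\mathrm{ret}(x)=P,\qquad\text{or}\qquad\text{(II)}\ \ \|h\|\ge k+1.$$

In both cases,

$$W(xhv)\subseteq T(P,gv)\quad\text{for every group label }v. \tag{4}$$

In case (I), this is the definition of $T$. In case (II), we have $\|hv\|\ge k$ and hence $W(xhv)\subseteq S_k$.

As $(q,xh)$ is winning, enough transitions $q\xrightarrow{v}q'$ satisfy $q'\in W(xhv)$. Each of these is approved at $(P,g)$:

- For a group label, this is (4).
- For a pop $\bar u$, validity of $xh\bar u$ gives $h=1$, so we are in case (I). Hence $g=1$ and $(u,q')\in\mathrm{ret}(x)=P$.
- For a push $u$, take $P'=\mathrm{ret}(xhu)=\{u\}\times W(xh)$. Then $q'\in W(xhu)\subseteq T(P',1)$, and (4) with the empty label gives $P'\subseteq\{u\}\times T(P,g)$. ∎

**The algorithm.** Start with $T(P,g)=Q$ everywhere, and repeat the following step as long as possible.

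> Find $P$, $g$ and $q\in T(P,g)$ such that not enough transitions from $q$ are approved at $(P,g)$. Delete $q$ from $T(P,g)$. If $g$ is long, delete it from $T(P,h)$ for all long $h$.

Enlarging a table preserves approval. By induction, every consistent table is therefore contained entrywise in the current one, and the result is the largest consistent table. Enlarging a table also preserves certification. By Lemmas 6.1 and 6.2, **the resulting table certifies exactly the winning configurations.**

Both problems can now be read off.

- *Fixed credit.* With empty credit, $\exists$ wins if and only if $q_{\mathit{init}}\in T(\emptyset,1)$.
- *Unknown credit.* Draw an edge $P\to P'$ whenever $P'\subseteq\{u\}\times T(P,g)$ for some $u$ and $g$. By (3), $\exists$ wins with some credit if and only if $q_{\mathit{init}}\in T(P,g)$ for some $g$ and some $P$ reachable from $\emptyset$.

**Overall complexity.** A table is determined by its values for $\|g\|\le n$. If $\|g\|\ge n+1$, then $g$ and all $gv$ with $v$ a group label are long, so approval at $(P,g)$ is the same for all such $g$. It therefore suffices to search among the $g$ with $\|g\|\le n+1$.

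We represent group elements by words of length at most $n+2$. Equality can be tested in polynomial time, uniformly in $\Gamma$. Indeed, in a graph group, every non-empty word representing $1$ has a factor $vz\bar v$ in which the letter $v$ commutes with all letters of $z$ [7, Section 5], and we can cancel $v$ and $\bar v$.

There are $2^{n|U|}$ return sets and at most $(2|V|+1)^{n+2}$ relevant words. So there are exponentially many deletions, each found in exponential time, and the final graph has exponential size. This proves Theorem 5.3. ∎

## 7 Undecidability results

We prove Theorem 5.1. Fix an illegal graph on $a,b,c$.

**Counter machines.** A two-counter machine has an initial state $p_0$ and transitions numbered $1,\dots,k$. Each transition $t$ increments, decrements or zero-tests one counter $i\in\{1,2\}$. Its effect $\mathrm{eff}(t)\in\mathbb Z^2$ is $e_i$, $-e_i$ or $0$, respectively. A *run* is a path from $p_0$ that can be executed from the counter values $(0,0)$. The existence of an infinite run is undecidable [12].

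For a transition $t$ on counter $i$, define a linear form $\lambda_t$ and a set $I_t$ as follows:

- if $t$ is a zero test, then $\lambda_t(m)=-m_i$ and $I_t=\{1,2\}\setminus\{i\}$;
- otherwise, $\lambda_t(m)=m_i$ and $I_t=\{1,2\}$.

An *attempt* is a path $t_1\cdots t_l$ from $p_0$, with $l\ge1$, such that $t_1\cdots t_{l-1}$ is a run. If $t=t_l$ and $m$ is the total effect of the attempt, then

$$\text{the attempt is a run}\iff\lambda_t(m)\ge0\iff m\in\sum_{j\in I_t}\mathbb Ne_j. \tag{5}$$

**The arena.** Player $\exists$ proposes a path, and after each step $\forall$ may demand an *audit*. The states are $q_{\mathit{init}}$, the states of the machine, and two states $t_\forall,t_\exists$ for each transition $t$. Only the states $t_\forall$ belong to $\forall$. There is a transition $q_{\mathit{init}}\xrightarrow{\#}p_0$, and for each machine transition $t$ from $p$ to $p'$ we add

$$p\xrightarrow{w_t}t_\forall,\qquad t_\forall\xrightarrow{\varepsilon}p',\qquad t_\forall\xrightarrow{\varepsilon}t_\exists,\qquad t_\exists\xrightarrow{\ell}t_\exists\ \ (\ell\in L_t),\qquad t_\exists\xrightarrow{\overline{\#}}q_{\mathit{init}}.$$

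An audit is a stay in $t_\exists$. The labels are as follows, where $y_1=b$, $y_2=bc$ and $s_j=ac^j$.

| | $\#$ | $w_t$ | $L_t$ |
|---|---|---|---|
| Type A | $ba$ | $y_i$, $\bar y_i$ or $\varepsilon$ for an increment, decrement or test of counter $i$ | $\{\bar y_j : j\in I_t\}$ |
| Type B | $s_0$ | $s_tb$ | $\{\bar s_{t'}\,\bar b^{\,1-\lambda_t(\mathrm{eff}(t'))} : 1\le t'\le k\}$ |

Each loop lowers $\mathrm{net}_b$ in type A and $\mathrm{net}_a$ in type B. The vertex concerned is unlooped, so by (1) no audit lasts forever in a valid play.

**Lemma 7.1.** *Let $x$ be valid, and let $t_1\cdots t_l$ be an attempt with $t=t_l$. Consider the configuration $(t_\exists,\ x\,\#\,w_{t_1}\cdots w_{t_l})$.*

1. *If the attempt is a run, then this storage is valid and $\exists$ can complete the audit with valid storage.*
2. *If the attempt is not a run and the audit is completed with valid storage $x'$, then $\mathrm{net}_b(x')<\mathrm{net}_b(x)$.*

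*Proof.* Let $m$ be the total effect of the attempt.

*Type A.* The monoid is the free product of $\mathbb M_{\{a\}}$ and $\mathbb M_{\{b,c\}}$. We have $y_1y_2=y_2y_1$ and $y_i\bar y_i=1$. For a run, induction therefore gives $w_{t_1}\cdots w_{t_l}=y_1^{m_1}y_2^{m_2}$, which is valid. By (5), $\exists$ can cancel this element with her loops, and the exit restores $x$.

Now suppose the attempt is not a run, and $\exists$ exits after using $\bar y_j$ exactly $n_j$ times. The resulting storage is $xb\,(az\bar a)\,\bar b$ for some $z\in\mathbb M_{\{b,c\}}$ with

$$\mathrm{net}_c(z)=m_2-n_2,\qquad \mathrm{net}_b(z)=(m_1-n_1)+(m_2-n_2).$$

By (5), $m\ne(n_1,n_2)$, so $z\ne1$. Lemma 2.2, applied to $az\bar a$, shows that the storage is invalid. Thus (2) holds vacuously.

*Type B.* The monoid is $\mathbb M_{\{a,c\}}\times\mathbb M_{\{b\}}$. Write $x=(y,b^e)$. The audit starts with the valid storage $(ys_0s_{t_1}\cdots s_{t_l},\,b^{e+l})$. By equation (2), there is exactly one way to keep the first component valid: take the loops for $t_l,\dots,t_1$ in this order and then exit. Along the way the counter never increases, and its final value is

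$$e+l-\sum_{j=1}^l\bigl(1-\lambda_t(\mathrm{eff}(t_j))\bigr)=e+\lambda_t(m).$$

Both claims now follow from (5). ∎

*Proof of Theorem 5.1.* Suppose the machine has an infinite run. Starting with empty credit, $\exists$ proposes this run. Whenever she is audited, she returns to $q_{\mathit{init}}$ by Lemma 7.1(1) and begins again. The play is infinite and valid, so she wins.

Suppose there is no infinite run. Let $\forall$ demand an audit exactly when the path proposed since the last visit to $q_{\mathit{init}}$ stops being a run. An infinite valid play would then visit $q_{\mathit{init}}$ infinitely often. By Lemma 7.1(2), $\mathrm{net}_b$ would decrease from each visit to the next, contradicting (1). So $\exists$ loses with every credit.

The same arena thus shows that both $\mathsf{FV}$ and $\mathsf{UV}$ are undecidable. ∎

## 8 Completeness of the characterization

*Proof of Theorem 5.5.* Suppose $\Gamma$ has no illegal induced subgraph. Let $U$ be its set of unlooped vertices, and let $X=\{c\mid c\sim b\text{ for some }b\in U\}$. We claim:

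$$\text{each }c\in X\text{ is adjacent to each }a\ne c\text{ with }a\in U\text{ or }a\notin X. \tag{6}$$

Choose $b\in U$ with $b\sim c$, and suppose $a\not\sim c$. Then $a,b,c$ are distinct. If $a\not\sim b$, they induce an illegal graph of type A. If $a\sim b$, then $a\in X$, so $a\in U$, and they induce an illegal graph of type B. This proves (6).

Suppose first that $U\cap X=\emptyset$. Then all vertices of $X$ are looped, and the vertices of $U$ are isolated in the subgraph induced by $V\setminus X$. By (6), all edges between $X$ and $V\setminus X$ are present. Hence $\Gamma\in\mathsf{PD}(\mathsf{Grp})\times\mathsf{Grp}$.

Otherwise, (6) applied to some $c\in U\cap X$ gives $U\subseteq X$. By (6) again, each $u\in U$ is adjacent to all vertices outside $X$, and each other vertex of $X$ is adjacent to $u$. Hence $\Gamma\in\mathsf{VASS}\times\mathsf{Grp}$. ∎
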